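\documentclass[leqno,11pt]{amsart}
\usepackage{bm,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\bm u}
\newcommand{\bb}{\bm b}
\newcommand{\bZ}{\bm Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title[MHD with unequal viscosity and resistivity]
{Serrin-type criteria via one velocity component and one magnetic component
for the 3D MHD equations with unequal viscosity and resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
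We study suitable weak solutions of the 3D MHD equations with arbitrary
viscosity $\mu>0$ and resistivity $\nu>0$. Let $\sigma=2\sqrt{\mu\nu}/(\mu+\nu)$.
We prove local regularity under the conditions
\[
u_3\in L^{p_0,1}_tL^{q_0}_x,\quad b_3\in L^{p_1,1}_tL^{q_1}_x,\qquad
\frac2{p_0}+\frac{2+\sigma}{q_0}=\sigma,\quad \frac2{p_1}+\frac3{q_1}=1 .
\]
For $\mu=\nu$ these are the conditions of Chen, Qian and Zhang, who left the case
$\mu\ne\nu$ open. If $\frac2{p_0}+\frac{2+\sigma}{q_0}<\sigma$, the Lorentz
spaces can be replaced by Lebesgue spaces, so that $b_3$ need only satisfy the
classical Serrin condition. The proof couples the local energy inequality with
a virial identity for $|\bu|^2-|\bb|^2$.
\end{abstract}

\maketitle

\section{Introduction}

An incompressible conducting fluid in three dimensions is governed by the
magnetohydrodynamic (MHD) equations
\begin{equation}\label{MHD}
\left\{
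\begin{aligned}
&\partial_t\bu+\bu\cdot\nabla\bu-\mu\Delta\bu+\nabla\pi=\bb\cdot\nabla\bb,\\
&\partial_t\bb+\bu\cdot\nabla\bb-\nu\Delta\bb=\bb\cdot\nabla\bu,\\
&\nabla\cdot\bu=\nabla\cdot\bb=0,
\end{aligned}\right.
\end{equation}
where $\bu$ is the velocity, $\bb$ the magnetic field and $\pi$ the total
pressure. The viscosity $\mu$ and the resistivity $\nu$ are positive constants,
not necessarily equal. The theory of weak and strong solutions goes back to
G.~Duvaut and J.-L.~Lions \cite{DL} and to M.~Sermange and R.~Temam \cite{ST}.

When $\bb=0$, \eqref{MHD} is the Navier--Stokes system. Its weak solutions are
regular if $\bu\in L^p_tL^q_x$ with $\frac2p+\frac3q=1$ and $3\le q\le\infty$; see
\cite{ESS} and the references there. D.~Chae and J.~Wolf \cite{CW} showed that
$u_3\in L^p_tL^q_x$ is enough when $\frac2p+\frac3q<1$. W.~Wang, D.~Wu and
Z.~Zhang \cite{WWZ} reached the line $\frac2p+\frac3q=1$, $3<q<\infty$, with the
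Lorentz space $L^{p,1}$ in time. Interior criteria of this kind are in \cite{KN}.

When $\bb\ne0$, Serrin's condition on the full velocity still gives regularity
\cite{HX1,Zhou}. H.~Chen, C.~Qian and T.~Zhang \cite{CQZ} proved that, if
$\mu=\nu$, a suitable weak solution in $\R^3\times(-1,0)$ is regular at the origin
provided that, near the origin,
\begin{equation}\label{CQZ}
u_3\in L^{p_0,1}_tL^{q_0}_x,\quad b_3\in L^{p_1,1}_tL^{q_1}_x,\qquad
\frac2{p_i}+\frac3{q_i}=1,\quad 3<q_i<\infty .
\end{equation}
They stress that $\mu=\nu$ is essential to their argument, and that for
$\mu\neq\nu$ even the case $u_3=b_3=0$ is not trivial. More recently, M.~Guo
\cite{Guo} obtained a critical criterion for all $\mu,\nu$. It requires
$u_3,b_3\in L^2_t\dot H^{3/2}_x$ and, in addition, a Serrin condition on the
third component of $\nabla\times\bb$.

We work with the following class of solutions. Write $\bZ=(\bu,\bb)$, let $B(r)$
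be the ball of radius $r$ about the origin, and let $Q(r)=B(r)\times(-r^2,0)$.

\begin{defn}
A triple $(\bu,\bb,\pi)$ is a suitable weak solution in $Q(r)$ if
\begin{enumerate}
\item $\bZ\in L^\infty(-r^2,0;L^2(B(r)))\cap L^2(-r^2,0;H^1(B(r)))$ and
$\pi\in L^{3/2}(Q(r))$;
\item \eqref{MHD} holds in the sense of distributions;
\item for $0\le\phi\in C_c^\infty(B(r)\times(-r^2,0])$ and almost every $t$,
\begin{align}\label{LEI}
&\int|\bZ|^2\phi(t)+2\int_{-r^2}^t\!\int(\mu|\nabla\bu|^2+\nu|\nabla\bb|^2)\phi\\
&\quad\le\int_{-r^2}^t\!\int|\bZ|^2\partial_t\phi+(\mu|\bu|^2+\nu|\bb|^2)\Delta\phi\notag\\
&\qquad+\int_{-r^2}^t\!\int\big((|\bZ|^2+2\pi)\bu-2(\bu\cdot\bb)\bb\big)\cdot\nabla\phi.\notag
\end{align}
\end{enumerate}
It is regular at $(0,0)$ if $\bZ\in L^\infty(Q(s))$ for some $s>0$.
\end{defn}

Our purpose is to remove the assumption $\mu=\nu$ while keeping $u_3$ and $b_3$ as
the only quantities observed. The exponents depend on the coefficients through
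\[
\sigma=\frac{2\sqrt{\mu\nu}}{\mu+\nu}\in(0,1].
\]

\begin{thm}\label{thm1}
Let $\mu,\nu>0$ and let $(\bu,\bb,\pi)$ be a suitable weak solution of \eqref{MHD}
in $Q(1)$. Suppose that
\[
u_3\in L^{p_0,1}(-1,0;L^{q_0}(B(1))),\qquad b_3\in L^{p_1,1}(-1,0;L^{q_1}(B(1))),
\]
where the four exponents are finite and
\begin{equation}\label{line}
\frac2{p_0}+\frac{2+\sigma}{q_0}=\sigma,\qquad \frac2{p_1}+\frac3{q_1}=1 .
\end{equation}
Then the solution is regular at $(0,0)$. If $\mu\ne\nu$, the space $L^{p_0,1}$ may
be replaced by $L^{p_0}$.
\end{thm}

For $\mu=\nu$, \eqref{line} reduces to \eqref{CQZ}. Below the first line in
\eqref{line} no Lorentz space is needed.

\begin{thm}\label{thm2}
Let $\mu,\nu>0$ and let $(\bu,\bb,\pi)$ be a suitable weak solution of \eqref{MHD}
in $Q(1)$ with
\[
u_3\in L^{p_0}(-1,0;L^{q_0}(B(1))),\qquad \frac2{p_0}+\frac{2+\sigma}{q_0}<\sigma .
\]
Let $\frac2{p_1}+\frac3{q_1}=1$. The solution is regular at $(0,0)$ in each of the
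following cases:
\begin{enumerate}
\item $3<q_1\le\infty$ and $b_3\in L^{p_1}(-1,0;L^{q_1}(B(1)))$;
\item $3\le q_1\le\infty$ and $\|b_3\|_{L^{p_1,\infty}(-1,0;L^{q_1}(B(1)))}\le\eps$,
where $\eps>0$ depends only on $\mu,\nu$ and the exponents.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm2} goes beyond \cite{CQZ} also when $\mu=\nu$. There $b_3$ must
belong to $L^{p_1,1}_tL^{q_1}_x$ even if $u_3$ is subcritical. Here the Lebesgue
class suffices, and so does a small norm in $L^\infty_tL^3_x$. Both theorems are
purely local.
\end{rem}

\begin{rem}\label{remloss}
The condition on $b_3$ is scale invariant for all $\mu,\nu$. The condition on $u_3$
is not, unless $\mu=\nu$, since the first relation in \eqref{line} reads
\[
\frac2{p_0}+\frac3{q_0}=1-\frac{(\sqrt\mu-\sqrt\nu)^2}{\mu+\nu}\Big(1-\frac1{q_0}\Big).
\]
The loss is quadratic in $\mu-\nu$. For $\mu=2\nu$, for instance, it is less than
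$0.06$. We have not been able to remove it, and we do not claim that it is
necessary. Nor do we reach $u_3\in L^{p_0}_tL^{q_0}_x$ on the critical line when
$\mu=\nu$; that would settle the corresponding open problem for the Navier--Stokes
equations.
\end{rem}

The loss disappears if one only wants to exclude Type I singularities. The next
result extends to \eqref{MHD}, for all $\mu$ and $\nu$, Navier--Stokes criteria of
the kind proved in \cite{KRZ} and \cite{BK}.

\begin{thm}\label{thm3}
Let $\mu,\nu>0$ and let $(\bu,\bb,\pi)$ be a suitable weak solution in $Q(1)$.
\begin{enumerate}
\item For each $M>0$ there is $\eps=\eps(M,\mu,\nu)>0$ such that
\[
\int_{Q(1)}|\bZ|^3+|\pi|^{3/2}\le M,\qquad\int_{Q(1)}|u_3|+|b_3|\le\eps
\]
imply regularity at $(0,0)$.
\item The solution is regular at $(0,0)$ if $\sup_{r<1}r^{-2}\int_{Q(r)}|\bZ|^3<\infty$,
$u_3\in L^{p_0}_tL^{q_0}_x(Q(1))$ and $b_3\in L^{p_1}_tL^{q_1}_x(Q(1))$, where
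$\frac2{p_i}+\frac3{q_i}=1$ and $3<q_i\le\infty$.
\end{enumerate}
\end{thm}

For the Cauchy problem we obtain the following consequence.

\begin{thm}\label{thm4}
Let $\mu,\nu>0$ and let $(\bu,\bb)$ be a Leray--Hopf solution of \eqref{MHD} with
divergence free data in $H^1(\R^3)$. If $u_3$ and $b_3$ satisfy the hypotheses of
Theorem \ref{thm1} or of Theorem \ref{thm2}(1), with $\R^3\times(0,T)$ in place of
$Q(1)$, then the solution is regular in $\R^3\times(0,T]$.
\end{thm}

As in \cite{CW,WWZ,CQZ}, we test \eqref{LEI} with a one-dimensional backward heat
kernel and decompose into thin slabs; see also \cite{CCZ} for the energy on
horizontal planes. If $\mu\ne\nu$, no kernel fits both fields. A multiple of
$\partial_3^2(|\bu|^2-|\bb|^2)$ remains, and it contains neither $u_3$ nor $b_3$.
We treat it in two steps. First, completing a square against the dissipation shows
that the scaled energy of a slab of thickness $r$ grows at most like
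$r^{\sigma-1}$. Second, on a shrinking horizontal disc we cancel the term by a
virial identity, in which every other term contains $u_3$ or $b_3$. The energy
that leaves the disc pays for the error at its edge. The idea of pairing the
stress tensor with the Hessian of a radial function is taken from G.~Seregin and
V.~\v Sver\'ak \cite{SS}. We also use the fact, exploited by K.~Yamazaki \cite{Yam},
that $u_3$ controls $b_3$ through the induction equation.

Section \ref{sec2} contains the notation and a weighted energy inequality. The key
lemma is proved in Section \ref{sec3} and the theorems in Section \ref{sec4}. The
appendix collects standard tools, including $\eps$-regularity for $\mu\ne\nu$.

\section{Notations and Preliminary}\label{sec2}

We write $x=(x',x_3)$. The horizontal gradient and Laplacian are $\nabla'$ and
$\Delta'$, $B'(R)$ is the disc of radius $R$ in $\R^2$, and $q'$ is the exponent
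conjugate to $q$. The notation $X\lesssim Y$ means $X\le CY$. Constants never depend
on the indices $j,m,n$, on the admissible sequence defined below, or on the
parameters $L,N$. Up to the end of Section \ref{sec31}, $C$ is also independent of
the solution.

Replacing $(\bu,\bb,\pi)$ by $(c^{-1}\bu,c^{-1}\bb,c^{-2}\pi)(x,t/c)$ with
$c=(\mu+\nu)/2$ does not change $\sigma$. So we assume
\[
\mu=1+\theta,\qquad \nu=1-\theta,\qquad |\theta|<1,\qquad
\gamma:=1-\sigma=1-\sqrt{1-\theta^2}.
\]
After the natural rescaling, we also assume that the solution and the hypotheses
are given on $Q(4)$. In Theorem \ref{thm2} we may lower $p_0$ and $q_0$ slightly.
Hence in all cases $2<p_0<\infty$ and $3<q_0<\infty$. Put
\[
\delta=1-\frac2{p_0}-\frac3{q_0}.
\]
Then $\delta=\gamma/q_0'$ in Theorem \ref{thm1}, and $\delta>\gamma/q_0'$ in Theorem
\ref{thm2}.

Let $r_j=2^{-j}$. A sequence $(R_j)_{j\ge0}$ of positive numbers is
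\emph{admissible} if $R_0=3$ and $R_j-R_{j+1}\ge r_{j+1}$ for all $j$. This implies
$R_j\ge r_j$. For such a sequence set
\begin{gather*}
U_j=B'(R_j)\times(-r_j,r_j),\quad I_j=(-r_j^2,0),\quad Q_j=U_j\times I_j,\quad
\lambda_j=\frac{r_j}{R_j-R_{j+1}},\\
e_j(f)=\frac1{r_j}\Big(\esssup_{t\in I_j}\int_{U_j}|f|^2+\int_{Q_j}|\nabla f|^2\Big),
\qquad E_j=\max_{0\le i\le j}e_i(\bZ).
\end{gather*}
Clearly $E_{j+1}\le2E_j$, so $E_j\le E_0/r_j$. For $2\le q\le\infty$ let
$\hat q=2q/(2q-3)$ and
\[
[f]_{j,q}=r_j^{-1}\|f\|_{L^{\hat q}(I_j;L^q(U_j))},\qquad
a_j=r_j^{-1}\|u_3\|_{L^{\hat q_0}(I_j;L^{q_0}(U_0))}.
\]
H\"older's inequality in time gives
\begin{equation}\label{aj}
a_j\le\eps_j\,r_j^\delta,\qquad
\eps_j:=\|u_3\|_{L^{p_0}(I_j;L^{q_0}(U_0))}\to0\quad(j\to\infty).
\end{equation}
Finally, let $S=\bu\otimes\bu-\bb\otimes\bb$ and
\[
\pi_0=(-\Delta)^{-1}\nabla\cdot\nabla\cdot(\bm 1_{U_0}S),\qquad \pi_h=\pi-\pi_0,\qquad
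\cH=\|\pi_h\|_{L^{3/2}(Q_0)}E_0^{1/2}.
\]
The function $\pi_h(\cdot,t)$ is harmonic in $U_0$.

\begin{lem}\label{interp}
Let $j\ge1$. If $2\le s\le6$ and $\frac2a+\frac3s=\frac32$, then
\begin{equation}\label{GN}
\|f\|^2_{L^a(I_j;L^s(U_j))}\lesssim r_je_j(f).
\end{equation}
In particular $[f]_{j,3}\lesssim e_j(f)^{1/2}$. Moreover,
\begin{equation}\label{tri}
\begin{aligned}
r_j^{-2}\int_{Q_j}|\bZ|^2|f|&\lesssim[f]_{j,q}E_j&&(2\le q\le\infty),\\
r_j^{-2}\int_{Q_j}|\pi_0||f|&\lesssim[f]_{j,q}E_j&&(2\le q<\infty).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The Sobolev constant of $B'(R)\times(-1,1)$ is uniform in $R\ge1$. Scaling and
interpolation give \eqref{GN}; compare \cite[Lemma 3.1]{CW}. The choice $s=2q'$
yields $\||\bZ|^2\|_{L^{2q/3}(I_j;L^{q'}(U_j))}\lesssim r_jE_j$. Since $2q/3$ is
conjugate to $\hat q$, the first line of \eqref{tri} follows.

For the second line we prove the same bound for $\pi_0$. Split $U_0$ into $U_{j-1}$
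and the sets $U_i\setminus U_{i+1}$, $0\le i\le j-2$. The contribution of $U_{j-1}$
is controlled by the Calder\'on--Zygmund inequality. If $x\in U_j$ and
$y\in U_i\setminus U_{i+1}$, admissibility gives $|x-y|\ge r_{i+2}$. The kernel is
then at most $C(r_i+|x'-y'|)^{-3}$. By Minkowski's inequality, this piece of
$\pi_0(t)$ has norm in $L^{q'}(U_j)$ at most
\[
Cr_j^{1/q'}r_i^{-3+2/q'}\int_{U_i}|\bZ(t)|^2\le Cr_j^{1/q'}r_i^{-2/q}E_i .
\]
Its norm in $L^{2q/3}(I_j;L^{q'}(U_j))$ is therefore at most
$Cr_j(r_j/r_i)^{2/q}E_j$, and we can sum over $i$.
\end{proof}

Given $1\le m\le n$, we partition $Q_m$ into the sets $A_j=Q_j\setminus Q_{j+1}$,
$m\le j<n$, and $A_n=Q_n$.

\begin{lem}\label{weighted}
Let $g\ge0$ and $2\le q\le\infty$. Let $W\ge0$ be Lipschitz on $\R^3\times(-1,0)$,
smooth in $x_3$ and zero outside $Q_m$. Assume that
\begin{equation}\label{W}
W+r_j|\partial_3W|+\lambda_j^{-1}r_j|\nabla'W|\lesssim r_j^{g-1}
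\quad\text{on }A_j,\quad m\le j\le n .
\end{equation}
Then, for almost every $t$,
\begin{equation}\label{WEI}
\int W|\bZ|^2(t)\le\int_{-1}^t\!\int\cQ(W)+C\sum_{j=m}^nr_j^g\,\cR_j,
\end{equation}
where
\begin{align*}
\cQ(W)&=|\bZ|^2\partial_tW+(\mu|\bu|^2+\nu|\bb|^2)\partial_3^2W
-2W(\mu|\nabla\bu|^2+\nu|\nabla\bb|^2),\\
\cR_j&=\big(a_j+[b_3]_{j,q}+\lambda_j+\lambda_jE_j^{1/2}\big)E_j+\cH\,r_j^{1/6}.
\end{align*}
In particular, for every $n\ge1$,
\begin{equation}\label{Cacc}
e_{n+1}(\bZ)\lesssim r_n^{-3}\int_{Q_n}|\bZ|^2+\cR_n .
\end{equation}
\end{lem}

\begin{proof}
In \eqref{LEI}, move one horizontal derivative from $\Delta'\phi$ onto
$\mu|\bu|^2+\nu|\bb|^2$. By mollification we may then take $\phi=W$. We estimate
the terms not included in $\cQ(W)$ on each $A_j$.

The terms containing $\partial_3W$ and not $\pi_h$ are bounded by
\[
Cr_j^{g-2}\int_{Q_j}(|\bZ|^2+|\pi_0|)|u_3|+|\bZ|^2|b_3|
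\lesssim r_j^g(a_j+[b_3]_{j,q})E_j .
\]
The terms containing $\nabla'W$ and not $\pi_h$ are bounded by
\[
C\lambda_jr_j^{g-2}\int_{Q_j}|\bZ||\nabla\bZ|+(|\bZ|^2+|\pi_0|)|\bZ|
\lesssim r_j^g\lambda_j(E_j+E_j^{3/2}).
\]
Both bounds come from Lemma \ref{interp}. Finally,
$\int\pi_h\bu\cdot\nabla W=-\int W\bu\cdot\nabla\pi_h$. We have
$\|\nabla\pi_h(t)\|_{L^\infty(U_1)}\lesssim\|\pi_h(t)\|_{L^{3/2}(U_0)}$ and
$\|\bu(t)\|_{L^1(U_j)}\lesssim r_j^{1/2}E_0^{1/2}$. So $A_j$ contributes at most
$Cr_j^{g-1}r_j^{2/3}r_j^{1/2}\cH$. This proves \eqref{WEI}.

For \eqref{Cacc} take $m=n$, $g=0$ and $W=r_n^{-1}\phi$, where $\phi$ is a standard
cut-off for $Q_n$ equal to $1$ on $Q_{n+1}$.
\end{proof}

We next describe the vertical weight. Fix $\eta\in C_c^\infty((-1,1)\times(-1,0])$
with $0\le\eta\le1$ and $\eta=1$ on $[-\frac12,\frac12]\times[-\frac14,0]$. For
$1\le m\le n$ put
\[
\tau=r_n^2-t,\quad G=\tau^{-1/2}e^{-x_3^2/(4\tau)},\quad
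\eta_m=\eta(x_3/r_m,t/r_m^2),\quad \Phi=\eta_mG .
\]
Then $(\partial_t+\partial_3^2)G=0$. We shall multiply $\Phi$ by functions
$\chi(x',t)$ satisfying
\begin{equation}\label{supp}
\chi(x',t)=0\quad\text{whenever }t\in I_j,\ |x'|\ge R_j,\ m\le j\le n .
\end{equation}
On $A_j\cap\{\chi\ne0\}$ the quantity $\tau+x_3^2$ is comparable to $r_j^2$. Hence,
on this set,
\begin{equation}\label{Phi}
\tau^s|\partial_t^i\partial_3^l\Phi|\lesssim r_j^{2s-1-2i-l}
\qquad(s\in\R,\ i,l\ge0).
\end{equation}
We use the name \emph{cut-off terms} for terms quadratic in $\bZ$ that contain a
derivative of $\eta_m$. They are supported in the part of $Q_m$ where
$\tau+x_3^2\gtrsim r_m^2$. Those arising below are bounded by $Cr_m^{-3}|\bZ|^2$, so
their integrals are at most $CE_m$.

\begin{lem}\label{square}
Let $d>0$, $2c\le d$ and $\Gamma(c,d)=d-c-\sqrt{d(d-2c)}$. For
$f\in H^1(-r_m,r_m)$ and each fixed $t$,
\begin{multline*}
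\int\eta_m\big(c\,\partial_3^2G\,f^2-2d\,G(\partial_3f)^2\big)\,dx_3\\
\le\frac{\Gamma(c,d)}{2\tau}\int\Phi f^2\,dx_3
+2|c|\int|\partial_3\eta_m||\partial_3G|f^2\,dx_3 .
\end{multline*}
Moreover $\Gamma(\theta,\mu)=\Gamma(-\theta,\nu)=\gamma$, and there is
$\eps_0\in(0,\frac12)$ such that
\begin{equation}\label{eps0}
\Gamma(\theta s,\mu)\le1-\eps_0,\quad\Gamma(-\theta s,\nu)\le1-\eps_0
\qquad\text{for }-\eps_0\le s\le1+\eps_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\xi=\frac12(\sqrt{1-2c/d}-1)$. Then $c+2d\xi+2d\xi^2=0$,
$2d\xi^2=\Gamma(c,d)$ and $d|\xi|\le|c|$. Expand the inequality
$2dG(\partial_3f-\xi f\partial_3G/G)^2\ge0$ and use
$(\partial_3G)^2/G=\partial_3^2G+G/(2\tau)$. This gives
\[
c\,\partial_3^2G\,f^2-2dG(\partial_3f)^2
\le\frac{\Gamma(c,d)}{2\tau}Gf^2-2d\xi\,\partial_3(f^2\partial_3G).
\]
Multiply by $\eta_m$ and integrate. The values of $\Gamma$ at $(\theta,\mu)$ and
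$(-\theta,\nu)$ follow by substitution. The function $\Gamma(\cdot,d)$ is convex and
vanishes at $0$, so the two functions in \eqref{eps0} are at most $\gamma<1$ on
$[0,1]$. Since $2\theta<\mu$ and $-2\theta<\nu$, they are defined and continuous
near $[0,1]$, and \eqref{eps0} follows.
\end{proof}

\section{A Key Lemma}\label{sec3}

\begin{lem}\label{key}
Under the hypotheses of Theorem \ref{thm1} or Theorem \ref{thm2},
\begin{equation}\label{key1}
\sup_{0<r\le1}\frac1r\Big(\esssup_{-r^2<t<0}\int_{B(r)}|\bZ|^2
+\int_{Q(r)}|\nabla\bZ|^2\Big)<\infty .
\end{equation}
Moreover, for each $\Lambda\ge1$ there is $t_\Lambda<0$ such that
\begin{equation}\label{key2}
\int_{t_\Lambda}^0\frac1{\sqrt{-t}}\int_{B(\Lambda\sqrt{-t})}|\nabla\bZ|^2\,dx\,dt<\infty .
\end{equation}
\end{lem}

The proof occupies the rest of this section.

\subsection{Growth of the energy on wide slabs}\label{sec31}
In this subsection and the next we use the admissible sequence
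\begin{equation}\label{wide}
R_j=1+r_j^\kappa+r_j,\qquad\kappa=\sigma/4 .
\end{equation}
For it, $\lambda_j$ is comparable to $r_j^{1-\kappa}$. Let $\psi$ be smooth and
nonincreasing, with $\psi=1$ on $(-\infty,\frac14]$ and $\psi=0$ on
$[\frac12,\infty)$. We take $m=1$ and
\[
\chi(x',t)=\psi\big(\tau^{-\kappa/2}(|x'|-1)\big).
\]
This function satisfies \eqref{supp}, $\partial_t\chi\le0$ and
$|\nabla'\chi|\lesssim\tau^{-\kappa/2}$. There is an integer $k=k(\kappa)$ such that
$\eta_1\chi=1$ on $Q_{n+k}$ for all $n\ge2$.

\begin{lem}\label{growth}
For the sequence \eqref{wide} and all $n\ge1$,
\begin{equation}\label{gr}
E_n\le C_*\,r_n^{-\gamma}\exp\Big(C_1\sum_{j=1}^{n}\big(a_j+[b_3]_{j,q_1}\big)\Big).
\end{equation}
Here $C_*$ depends on the solution, while $C_1$ depends only on $\theta,q_0,q_1$.
If $\mu=\nu$ and the series in \eqref{gr} converges, then \eqref{key1} and
\eqref{key2} hold.
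\end{lem}

\begin{proof}
By \eqref{Phi}, $W=\tau^{\gamma/2}\Phi\chi$ satisfies \eqref{W} with $g=\gamma$. Up to
cut-off terms and the nonpositive term containing $\partial_t\chi$, the function
$\cQ(W)$ equals
\[
\tau^{\gamma/2}\chi\eta_1\Big(\theta\,\partial_3^2G\,(|\bu|^2-|\bb|^2)
-2G(\mu|\nabla\bu|^2+\nu|\nabla\bb|^2)-\frac\gamma{2\tau}G|\bZ|^2\Big).
\]
Apply Lemma \ref{square} to the components of $\bu$ with $(c,d)=(\theta,\mu)$, and to
those of $\bb$ with $(c,d)=(-\theta,\nu)$. We get $\int_{-1}^t\int\cQ(W)\lesssim E_1$.
Since $W\gtrsim r_n^{\gamma-1}$ on $Q_{n+k}$, \eqref{WEI} with $q=q_1$ gives
\[
r_n^{\gamma-3}\int_{Q_{n+k}}|\bZ|^2\lesssim E_1+\sum_{j=1}^nr_j^\gamma\cR_j
\qquad(n\ge2).
\]
We insert this into \eqref{Cacc}, applied with the index $n+k$, and use
$E_{j+1}\le2E_j$ for the first few indices. The result is
\[
r_n^\gamma E_n\lesssim E_0+\sum_{j=1}^{n-1}r_j^\gamma\cR_j\qquad(n\ge1).
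\]
Because $E_j\le E_0/r_j$ and $\kappa\le\frac14$, we have
$\lambda_j(1+E_j^{1/2})\lesssim(1+E_0^{1/2})r_j^{1/4}$, which is summable. The
discrete Gronwall inequality now gives \eqref{gr}.

Suppose that $\theta=0$ and that the series converges. Then $E_n$ is bounded, which
implies \eqref{key1}, and $\sum_j\cR_j<\infty$. Lemma \ref{square} is not needed in
this case, so we can keep the dissipation in \eqref{WEI}. Thus
$\iint\Phi\chi|\nabla\bZ|^2$ is bounded uniformly in $n$. Letting $n\to\infty$ gives
\eqref{key2}.
\end{proof}

From now on constants may depend on the solution. In the next two subsections we
assume that $\delta>0$ and that, for the sequence \eqref{wide},
\begin{equation}\label{H}
E_j\lesssim r_j^{-g}\qquad\text{for some }g\text{ with }\quad
0\le g<1-\kappa,\quad g\le\delta q_0' .
\end{equation}
Since $q_0'<2$, this implies $g<2\delta$.

\subsection{Estimates for $b_3$}

\begin{lem}\label{b3}
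Assume \eqref{H}. There are $\omega>0$ and $j_0$ such that, for $j\ge j_0$ and
$0<R\le1$,
\[
\esssup_{t\in I_j}\frac1{r_j}\int_{B'(R)\times(-r_j,r_j)}b_3^2\lesssim R^{2\omega}.
\]
\end{lem}

\begin{proof}
The third component of the induction equation is
\begin{equation}\label{ind}
\partial_tb_3+\bu\cdot\nabla b_3-\nu\Delta b_3=\nabla\cdot(u_3\bb).
\end{equation}
H\"older's inequality, \eqref{GN} and \eqref{H} give
\begin{equation}\label{src}
\|u_3\bb\|_{L^2(Q_j)}\lesssim r_j^\delta(r_jE_j)^{1/2}\lesssim r_j^{1/2+\delta-g/2}.
\end{equation}
In the same way $u_3\bb\in L^{s_0}(Q_0)$, where $\frac1{s_0}=\frac12-\frac\delta5$.

For $N\ge1$ let $w=\operatorname{sgn}(b_3)(|b_3|-N)_+$. Let
$W=\eta_1\chi\,\tau^{-1/2}e^{-x_3^2/(4\nu\tau)}$, which satisfies \eqref{W} with
exponent $0$ in place of $g$. Testing \eqref{ind} with $2wW$ gives, for almost
every $t$,
\begin{align*}
\int Ww^2(t)+2\nu\int_{-1}^t\!\int W|\nabla w|^2
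={}&\int_{-1}^t\!\int w^2(\partial_t+\nu\partial_3^2)W-2\nu w\nabla'w\cdot\nabla'W\\
&+\int_{-1}^t\!\int w^2\bu\cdot\nabla W-2u_3\bb\cdot\nabla(wW).
\end{align*}
To justify this, mollify \eqref{ind} in $x$ and replace $w$ by a bounded truncation.
Both limits may be taken because $\bu\cdot\nabla b_3$ and $|\bu|b_3^2$ belong to
$L^1$ and $u_3\bb$ belongs to $L^2$. The Gaussian is annihilated by
$\partial_t+\nu\partial_3^2$, and $\partial_t\chi\le0$, $|w|\le|\bb|$. Therefore, for
$n\ge2$,
\begin{equation}\label{ew}
e_{n+k}(w)\lesssim\int_{Q_1}w^2+\sum_{j=1}^n\cS_j,
\end{equation}
where
\[
\cS_j=\int_{Q_j}r_j^{-1}|u_3||\bb|\big(|\nabla w|+r_j^{-1}|w|\big)
+\lambda_jr_j^{-2}|w|\big(|\nabla w|+|\bZ|^2\big).
\]

We bound $\cS_j$ in two ways. By \eqref{src}, Lemma \ref{interp} and $e_j(w)\le E_j$,
\[
\cS_j\lesssim\big(r_j^{\delta-g/2}+\lambda_j(1+E_j)\big)e_j(w)^{1/2}
\lesssim r_j^\beta e_j(w)^{1/2},
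\]
with $\beta=\min\{\delta-g/2,\,1-\kappa-g\}>0$. So \eqref{ew} shows that the finite
number $X_n=\max_{j\le n}e_j(w)$ satisfies $X_n\lesssim1+X_n^{1/2}$. Hence $X_n$ is
bounded uniformly in $n$ and $N$, and $\cS_j\lesssim r_j^\beta$.

On the other hand, the integrand of $\cS_j$ vanishes outside $\{|b_3|>N\}$, a set of
measure $O(N^{-2})$. It is bounded by $Cr_j^{-2}$ times
\[
(|u_3||\bb|+|\bb|)(|\nabla\bb|+|\bb|)+|\bZ|^3 .
\]
This function belongs to $L^s(Q_0)$ for some $s>1$, because $s_0>2$ and
$\bZ\in L^{10/3}$. Thus $\cS_j\lesssim r_j^{-2}N^{-c}$ for some $c>0$, and likewise
$\int_{Q_1}w^2\lesssim N^{-c}$.

A weighted geometric mean of the two bounds gives $\sum_j\cS_j\lesssim N^{-c_1}$ for
some $0<c_1\le c$. By \eqref{ew}, $e_j(w)\lesssim N^{-c_1}$ for $j\ge j_0:=k+2$. Since
$|b_3|\le N+|w|$, the quantity to be estimated is at most $C(N^2R^2+N^{-c_1})$. Take
$N=R^{-1/2}$.
\end{proof}

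\subsection{Estimates for $|\bu|^2-|\bb|^2$}
Fix $\alpha>0$ so small that
\begin{equation}\label{alpha}
\alpha\le\eps_0,\qquad4\alpha<\delta,\qquad\alpha<(1-\alpha)\omega .
\end{equation}
Choose $K>1$ and $h\in C^\infty[0,\infty)$ with $h(\rho)=\rho$ on $[0,1]$, $h=0$ on
$[K,\infty)$ and
\[
0\le h(\rho)\le1+\eps_0,\qquad-\eps_0\le\rho h'(\rho)\le1+\eps_0\qquad(\rho\ge1).
\]
To construct $h$, let $h'$ decrease from $1$ to $0$ on $[1,1+\eps_0]$. Then bring $h$
down to $0$, which is possible because $\int^\infty d\rho/\rho=\infty$. Set
\[
\varphi_0(\rho)=-\int_\rho^\infty h,\qquad
\chi_0(\rho)=\min\{1,\rho^{-1}\}\min\{1,(K+1-\rho)_+\}.
\]
Note that $\rho\chi_0'\le-\chi_0$ for almost every $\rho>1$.

Let $L\ge2$ and $m\ge j_0$. We keep the radii \eqref{wide} for $j<m$, and put
\begin{equation}\label{narrow}
L_j=L(r_m/r_j)^\alpha,\qquad R_j=2(K+1)L_jr_j\qquad(j\ge m).
\end{equation}
We require $R_m\le1$. Then the new sequence is admissible, and $\lambda_j$ is
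comparable to $L_j^{-1}$ for $j\ge m$. From now on $U_j$, $E_j$ and $\cR_j$ refer to
the new sequence, and $\cR_j$ is taken with $q=2$. Lemma \ref{b3} gives
\begin{equation}\label{b32}
[b_3]_{j,2}\lesssim R_j^\omega\qquad(j\ge m).
\end{equation}
For $n>m$ define
\[
\ell(t)=Lr_m^\alpha\tau^{(1-\alpha)/2},\quad\rho=|x'|/\ell,\quad
\chi=\chi_0(\rho),\quad\varphi=\ell^2\varphi_0(\rho).
\]
For $t\in I_j$ and $m\le j\le n$ we have
\begin{equation}\label{ell}
\max\{\sqrt\tau,\,L_nr_n\}\le\ell(t)\le2L_jr_j .
\end{equation}
So $\chi$ satisfies \eqref{supp}, and $\varphi$ is a smooth function supported in
$\{\chi\ne0\}$.

\begin{lem}\label{virial}
Assume \eqref{H}, and put
\begin{align*}
\cT_j&=L_j^{2/q_0'}a_j\big(L_j^2+E_j^{1/2}\big)+L_jR_j^\omega E_j^{1/2},\\
\cD_n&=\int_{-1}^{-r_n^2}\!\int_{|x'|\le\ell(t)}\Phi|\nabla\bZ|^2 .
\end{align*}
There is $C_2\ge1$, independent of $L,m,n$, such that for all $n>m$
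\begin{align}
E_n&\le C_2\Big(E_m+\sum_{j=m}^{n-1}(\cR_j+\cT_j)\Big),\label{En}\\
\cD_n&\le C_2\Big(E_m+\sum_{j=m}^{n}(\cR_j+\cT_j)\Big).\label{Dn}
\end{align}
\end{lem}

\begin{proof}
By \eqref{Phi}, $W=\Phi\chi$ satisfies \eqref{W} with exponent $0$ in place of $g$.
We estimate the integral of $\cQ(W)$ in \eqref{WEI}.

\emph{Step 1: the virial identity.} The smooth vector field
\[
\bm V=\big(\partial_3^2\Phi\,\nabla'\varphi,\ -\partial_3\Phi\,\Delta'\varphi\big)
=\nabla(\varphi\,\partial_3^2\Phi)-(0,0,\zeta),\qquad
\zeta=\Delta(\varphi\,\partial_3\Phi),
\]
is divergence free. Test the momentum equation with $\bm V$. The pressure drops
out. The gradient part of $\bm V$ does not contribute to the linear terms, because
$\nabla\cdot\bu=0$. Thus, for almost every $t$,
\begin{equation}\label{vir}
\int_{-1}^t\!\int S:\nabla\bm V
=-\int u_3\zeta(t)+\int_{-1}^t\!\int u_3(\partial_t+\mu\Delta)\zeta .
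\end{equation}
Let $S'$ be the horizontal $2\times2$ block of $S$. We decompose
\begin{equation}\label{dec}
\cQ(W)=\cQ^\sharp+\theta\,S:\nabla\bm V+\theta J,
\end{equation}
where
\begin{align*}
\cQ^\sharp&=\cQ(W)-\theta\,\partial_3^2\Phi\,\big(S':\nabla'^2\varphi+\chi S_{33}\big),\\
J&=\partial_3^2\Phi\,(\chi+\Delta'\varphi)S_{33}
-\sum_{i=1}^2S_{i3}\big(\partial_3^3\Phi\,\partial_i\varphi
-\partial_3\Phi\,\partial_i\Delta'\varphi\big).
\end{align*}

\emph{Step 2: the main term.} The eigenvectors of $\nabla'^2\varphi$ are the radial
and the angular unit vector, which do not depend on $x_3$. Let $u^{(i)},b^{(i)}$,
$i=1,2$, be the components of $\bu,\bb$ in this frame. The eigenvalues are
$h'(\rho)$ and $h(\rho)/\rho$; write them as $\chi y_1$ and $\chi y_2$. Then
$y_1=y_2=1$ for $\rho\le1$, and $-\eps_0\le y_i\le1+\eps_0$ everywhere. Up to cut-off
terms, $\cQ^\sharp$ equals
\begin{multline*}
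\Phi|\bZ|^2\partial_t\chi
+\chi\eta_m\,\theta\,\partial_3^2G\sum_{i=1}^2(1-y_i)\big(|u^{(i)}|^2-|b^{(i)}|^2\big)\\
-2\chi\Phi\,(\mu|\nabla\bu|^2+\nu|\nabla\bb|^2).
\end{multline*}
For $\rho<1$ only the dissipation survives. For $\rho>1$ we have
\[
\partial_t\chi=\frac{1-\alpha}{2\tau}\rho\chi_0'(\rho)\le-\frac{1-\eps_0}{2\tau}\chi .
\]
At each such $(x',t)$ apply Lemma \ref{square} to $u^{(i)}$ with
$(c,d)=(\theta(1-y_i),\mu)$, and to $b^{(i)}$ with $(c,d)=(-\theta(1-y_i),\nu)$. By
\eqref{eps0}, the resulting terms are absorbed by $\Phi|\bZ|^2\partial_t\chi$, except
for cut-off terms. Hence, for $t\in I_n$,
\begin{equation}\label{Qs}
\int_{-1}^t\!\int\cQ^\sharp\le CE_m-2\min\{\mu,\nu\}\,\cD_n .
\end{equation}

\emph{Step 3: the terms containing $u_3$ or $b_3$.} We have
$|\nabla'^l\varphi|+\tau|\partial_t\nabla'^l\varphi|\lesssim\ell^{2-l}$. Together with
\eqref{Phi} and \eqref{ell}, this gives on $A_j$
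\[
|J|\lesssim L_jr_j^{-3}(|u_3|+|b_3|)|\bZ|,\qquad
|(\partial_t+\mu\Delta)\zeta|\lesssim L_j^2r_j^{-4}.
\]
Since $|U_j|\lesssim L_j^2r_j^3$, H\"older's inequality and \eqref{b32} yield
\begin{gather*}
r_j^{-4}\int_{Q_j}|u_3|\lesssim L_j^{2/q_0'}a_j,\qquad
r_j^{-3}\int_{Q_j}|u_3||\bZ|\lesssim L_j^{1-2/q_0}a_jE_j^{1/2},\\
r_j^{-3}\int_{Q_j}|b_3||\bZ|\lesssim[b_3]_{j,2}E_j^{1/2}\lesssim R_j^\omega E_j^{1/2}.
\end{gather*}
Therefore
\begin{equation}\label{lin}
\int_{A_j}|J|+|u_3||(\partial_t+\mu\Delta)\zeta|\lesssim\cT_j .
\end{equation}
For $t\in I_n$, the function $\zeta(t)$ is supported in $|x'|\le R_n$, and
$|\zeta|\lesssim L_n^2r_n^{-2}e^{-x_3^2/(16r_n^2)}$. Consequently
\begin{equation}\label{bdry}
r_n^{-2}\int_{I_n}\Big|\int u_3\zeta(t)\Big|\,dt
\lesssim L_n^2r_n^{-2}(L_n^2r_n^3)^{1/q_0'}\,r_n^{-1+3/q_0}a_n\le\cT_n .
\end{equation}

\emph{Step 4: conclusion.} Insert \eqref{vir}--\eqref{lin} into \eqref{WEI}, average
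over $t\in I_n$, and use \eqref{bdry}. We obtain
\[
r_n^{-2}\int_{I_n}\!\int W|\bZ|^2+\cD_n\lesssim E_m+\sum_{j=m}^n(\cR_j+\cT_j),
\]
which contains \eqref{Dn}. Choose $k_1$ with $2(K+1)2^{-k_1/2}\le1$. Then
$R_{n+k_1}\le L_nr_n\le\ell$, so $W\gtrsim r_n^{-1}$ on $Q_{n+k_1}$. By \eqref{Cacc},
\[
e_{n+k_1+1}(\bZ)\lesssim E_m+\sum_{j=m}^{n+k_1}(\cR_j+\cT_j)\qquad(n>m).
\]
Since also $E_{m+k_1+1}\le2^{k_1+1}E_m$, \eqref{En} follows.
\end{proof}

\subsection{The proof of Lemma \ref{key}}
In the setting of Theorem \ref{thm1} with $\mu=\nu$, the series in \eqref{gr}
converges by Lemma \ref{A1}, and Lemma \ref{growth} completes the proof. In every
other case $\delta>0$, so $\sum_ja_j<\infty$ by \eqref{aj}. We first verify \eqref{H}.

In Theorem \ref{thm1}, Lemma \ref{A1} gives $\sum_j[b_3]_{j,q_1}<\infty$. Hence
\eqref{H} holds with $g=\gamma=\delta q_0'$; note that $\gamma=1-\sigma<1-\kappa$.

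In Theorem \ref{thm2}, fix $g$ with $\gamma<g<\min\{1-\kappa,\delta q_0'\}$. Since
$\hat q_1<p_1$,
\[
[b_3]_{j,q_1}\le C\|b_3\|_{L^{p_1,\infty}(I_j;L^{q_1}(U_0))},
\]
with $C$ depending only on $q_1$. The right side tends to $0$ in case (1). In case
(2) it is at most $(g-\gamma)\log2/C_1$ if $\eps$ is small enough. In both cases
\eqref{gr} implies \eqref{H}.

Now let $M=C_3r_m^{-g}$, with $C_3\ge1+\cH$ independent of $m$ and so large that
$E_m\le M$ for the sequence \eqref{wide}. Take $L=NM^{1/2}$ in \eqref{narrow}, where
$N\ge2$. For fixed $N$,
\[
R_m=2(K+1)NC_3^{1/2}r_m^{1-g/2}\to0\qquad(m\to\infty).
\]
So $R_m\le1$ for large $m$. The new sets $U_j$ are then contained in the old ones,
and $E_m\le M$ holds for the new sequence too.

We claim that $N$ and $m$ can be chosen so that $E_n\le2C_2M$ for all $n\ge m$.
Suppose that this holds for $m\le j<n$. By \eqref{aj}, \eqref{b32} and \eqref{alpha},
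all the sums below are dominated by convergent geometric series. We find
\begin{align}
\sum_{j=m}^{n-1}\cR_j&\lesssim M\big(r_m^\delta+R_m^\omega+M^{1/2}L^{-1}+r_m^{1/6}\big),\notag\\
\sum_{j=m}^{n-1}\cT_j&\lesssim L^{2+2/q_0'}\eps_mr_m^\delta+LM^{1/2}R_m^\omega
\lesssim M\big(N^4\eps_m+NR_m^\omega\big).\label{loss}
\end{align}
The last step uses $M^{1/q_0'}r_m^\delta\lesssim1$, that is, $g\le\delta q_0'$. This is
the source of the loss described in Remark \ref{remloss}. Since
$M^{1/2}L^{-1}=N^{-1}$, we can choose first $N$ and then $m$ so large that
\[
\sum_{j=m}^{n-1}(\cR_j+\cT_j)\le M .
\]
The choice does not depend on $n$. By \eqref{En}, $E_n\le2C_2M$, and the claim follows
by induction.

As $Q(r_j)\subset Q_j$, this proves \eqref{key1}. By \eqref{Dn} we also have
$\cD_n\le2C_2M$ for all $n>m$. Let $\Lambda\ge1$. For $t\le-r_n^2$ we have
$-t\le\tau\le-2t$. Hence there are $t_\Lambda<0$ and $c_\Lambda>0$, independent of $n$,
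such that $|x'|\le\ell(t)$ and $\Phi\ge c_\Lambda/\sqrt{-t}$ whenever
$t_\Lambda<t\le-r_n^2$ and $|x|\le\Lambda\sqrt{-t}$. Letting $n\to\infty$ gives
\eqref{key2}.\qed

\section{Proof of the Theorems}\label{sec4}

We use the scale invariant quantities
\[
F(r)=r^{-2}\int_{Q(r)}|\bZ|^3,\qquad D(r)=r^{-2}\int_{Q(r)}|\pi|^{3/2}.
\]

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $M_0$ be the supremum in \eqref{key1}. Fix $s\in(0,1)$ and $\Lambda\ge1$. For
$\Lambda r\le1$ and almost every $t\in(-r^2,0)$, the H\"older and Sobolev inequalities
give
\[
\int_{B(r)}|\bZ|^2\lesssim r^2\|\bZ\|_{L^6(B(\Lambda r))}^2
\lesssim r^2\int_{B(\Lambda r)}|\nabla\bZ|^2+\frac{M_0r}\Lambda .
\]
Use this for $t<-sr^2$, and use \eqref{key1} for $t>-sr^2$. Then
\[
r^{-3}\int_{Q(r)}|\bZ|^2\lesssim
r^{-1}\int_{-r^2}^{-sr^2}\!\int_{B(\Lambda r)}|\nabla\bZ|^2+M_0(\Lambda^{-1}+s).
\]
By \eqref{key2}, with $\Lambda s^{-1/2}$ in place of $\Lambda$, the first term on the
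right tends to $0$ as $r\to0$. Since $s$ and $\Lambda$ are arbitrary,
$r^{-3}\int_{Q(r)}|\bZ|^2\to0$. By \eqref{key1}, $r^{-5/3}\int_{Q(r)}|\bZ|^{10/3}$ is
bounded, so interpolation gives $F(r)\to0$. Iterating Lemma \ref{A2}, we get
$D(\vartheta_0^j)\to0$. Lemma \ref{A3} now shows that the solution is regular at
$(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We argue by compactness, as in \cite{KRZ,CQZ}. If (1) fails, there are solutions
$(\bZ_k,\pi_k)$, singular at $(0,0)$, that obey the bound $M$ and whose third
components tend to $0$ in $L^1$. By \eqref{LEI}, $\bZ_k$ is bounded in the energy
class on $Q(\frac12)$. By \eqref{MHD} and the Aubin--Lions lemma, along a subsequence
$\bZ_k\to\bZ$ in $L^3(Q(\frac12))$ and $\pi_k\rightharpoonup\pi$ in $L^{3/2}$. The
limit is a suitable weak solution with $u_3=b_3=0$. By Theorem \ref{thm2} it is
bounded near $(0,0)$. Hence $\lim_kF_k(r)\lesssim r^3$ for small $r$.

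By Lemma \ref{A2}, $\bar D(r)=\limsup_kD_k(r)$ satisfies
$\bar D(\vartheta_0r)\le\frac12\bar D(r)+Cr^3$ for small $r$. So
$\bar D(\vartheta_0^j)\to0$. Thus $F_k(r)+D_k(r)\le\eps_*$ for some $r$ and all large
$k$, which contradicts Lemma \ref{A3}.

In (2), Lemma \ref{A2} shows that $F(r)+D(r)$ is bounded. Since $p_0,p_1<\infty$,
H\"older's inequality gives $r^{-4}\int_{Q(r)}(|u_3|+|b_3|)\to0$. Rescale $Q(r)$ to
$Q(1)$ and apply (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By weak--strong uniqueness, the solution agrees with the $H^1$ strong solution up to
its maximal time $T^*$. Suppose that $T^*\le T$. The solution is suitable on
$\R^3\times(0,T^*)$, with $\bZ\in L^3$ and $\pi\in L^{3/2}$ there. By Theorem
\ref{thm1} or \ref{thm2}, every point $(x,T^*)$ is regular. By Lemma \ref{A3}, $\bZ$ is
uniformly bounded for large $|x|$ and $t$ near $T^*$. So $\bZ$ is bounded on
$\R^3\times(T^*-s,T^*)$ for some $s>0$. The standard $H^1$ estimate then continues
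the strong solution beyond $T^*$, a contradiction.
\end{proof}

\appendix
\section{}

\begin{lem}[{\cite{WWZ}; see also \cite[Lemma A.5]{CQZ}}]\label{A1}
Let $3<q<\infty$, $p=2q/(q-3)$ and $1\le p_*<p$. For any ball $B$,
\[
\sum_{j\ge0}r_j^{1-\frac2{p_*}-\frac3q}\|f\|_{L^{p_*}(I_j;L^q(B))}
\le C\|f\|_{L^{p,1}(-1,0;L^q(B))}.
\]
\end{lem}

We use this with $p_*=\hat q$, for which the power of $r_j$ is $-1$.

\begin{lem}\label{A2}
There is an absolute constant $\vartheta_0\in(0,\frac12)$ such that every suitable
weak solution in $Q(r)$ satisfies $D(\vartheta_0r)\le\frac12D(r)+CF(r)$.
\end{lem}

\begin{proof}
Write $\pi$ as the sum of $(-\Delta)^{-1}\nabla\cdot\nabla\cdot(\bm1_{B(r)}S)$ and a
function harmonic in $B(r)$. The Calder\'on--Zygmund inequality and the mean value
property give $D(\vartheta r)\le C\vartheta D(r)+C\vartheta^{-2}F(r)$ for
$0<\vartheta\le\frac12$.
\end{proof}

The last lemma is usually stated for $\mu=\nu=1$; see \cite{HX2,Vya}. The blow-up
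proof of \cite{Lin,LS} does not use this equality, and we include it for
completeness.

\begin{lem}\label{A3}
There is $\eps_*=\eps_*(\mu,\nu)>0$ such that a suitable weak solution in $Q(r)$ with
$F(r)+D(r)\le\eps_*$ satisfies $|\bZ|\le1/r$ almost everywhere in $Q(r/2)$.
\end{lem}

\begin{proof}
By scaling let $r=1$. Denote by $(f)_s$ the mean of $f$ over $Q(s)$, and by
$\bar\pi_s(t)$ the mean of $\pi(t)$ over $B(s)$. Put
\[
Y(s)=\big(|\bZ-(\bZ)_s|^3\big)_s^{1/3}+s\big(|\pi-\bar\pi_s|^{3/2}\big)_s^{2/3}.
\]
We claim that there is $C_4=C_4(\mu,\nu)$ with the following property. For each
$\vartheta\in(0,\frac14)$ there is $\eps>0$ such that $|(\bZ)_1|\le1$ and $Y(1)\le\eps$
imply $Y(\vartheta)\le C_4\vartheta^{2/3}Y(1)$.

Suppose that this fails along a sequence with $\epsilon_k=Y_k(1)\to0$. We may assume
that the means $(\bZ_k)_1$ converge to some $(\bm a,\bm c)$. Set
\[
(\bm v_k,\bm h_k)=\frac{\bZ_k-(\bZ_k)_1}{\epsilon_k},\qquad
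P_k=\frac{\pi_k-\bar\pi_{k,1}}{\epsilon_k}.
\]
Combine \eqref{LEI} with \eqref{MHD} tested against constant vectors times $\phi$.
This shows that $(\bm v_k,\bm h_k)$ satisfies the local energy inequality with flux
\[
(|\bm v_k|^2+|\bm h_k|^2)\bu_k+2P_k\bm v_k-2(\bm v_k\cdot\bm h_k)\bb_k,
\]
which is bounded in $L^1(Q(1))$. So the sequence is bounded in the energy class on
$Q(\frac34)$. By the Aubin--Lions lemma, a subsequence converges in
$L^3(Q(\frac34))$. The limit is divergence free and solves
\begin{align*}
\partial_t\bm v+\bm a\cdot\nabla\bm v-\bm c\cdot\nabla\bm h-\mu\Delta\bm v+\nabla P&=0,\\
\partial_t\bm h+\bm a\cdot\nabla\bm h-\bm c\cdot\nabla\bm v-\nu\Delta\bm h&=0 .
\end{align*}
Here $P\in L^{3/2}$ is harmonic in $x$. Local energy estimates for this constant
coefficient system bound all spatial derivatives of $(\bm v,\bm h)$ in $Q(\frac12)$.
The equations then bound $\partial_t(\bm v,\bm h)$ in $L^{3/2}_tL^\infty_x(Q(\frac12))$.
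So the oscillation of $(\bm v,\bm h)$ on $Q(\vartheta)$ is at most $C\vartheta^{2/3}$.

Next,
$-\Delta P_k=\epsilon_k\nabla\cdot\nabla\cdot(\bm v_k\otimes\bm v_k-\bm h_k\otimes\bm h_k)$.
Hence $P_k$ differs by $O(\epsilon_k)$ in $L^{3/2}$ from a function harmonic in $x$. By
the interior gradient estimate, the pressure part of $Y_k(\vartheta)/\epsilon_k$ is at
most $C\vartheta^{2/3}+o(1)$. Altogether
$\limsup_kY_k(\vartheta)/\epsilon_k\le C\vartheta^{2/3}$, a contradiction if $C_4>C$.

Fix $\vartheta$ with $C_4\vartheta^{2/3}\le\frac12$. For $z\in Q(\frac12)$, consider the
backward cylinders with vertex $z$ and radii $\vartheta^i/2$. Let $Y_i$ be the
corresponding values of $Y$ and $\bm m_i$ the means of $\bZ$. As long as $|\bm m_i|\le1$
and $Y_i\le\eps$, the rescaled claim gives $Y_{i+1}\le Y_i/2$. Moreover
$|\bm m_{i+1}-\bm m_i|\le\vartheta^{-5/3}Y_i$. If $\eps_*$ is small, $|\bm m_0|$ and $Y_0$
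are so small that these conditions persist for all $i$. The Lebesgue differentiation
theorem finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} H.~Bae and K.~Kang, Regularity condition of the incompressible
Navier--Stokes equations in terms of one velocity component,
\emph{Appl. Math. Lett.} 94 (2019), 120--125.

\bibitem{CW} D.~Chae and J.~Wolf, On the Serrin-type condition on one velocity
component for the Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 240
(2021), 1323--1347.

\bibitem{CCZ} H.~Chen, X.~Chen and T.~Zhang, A regularity criterion for the 3D
Navier--Stokes equations via one directional derivative of the velocity,
arXiv:2612.50247.

\bibitem{CQZ} H.~Chen, C.~Qian and T.~Zhang, Serrin-type regularity criteria for the
3D MHD equations via one velocity component and one magnetic component,
arXiv:2107.02348.

\bibitem{DL} G.~Duvaut and J.-L.~Lions, In\'equations en thermo\'elasticit\'e et
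magn\'etohydrodynamique, \emph{Arch. Ration. Mech. Anal.} 46 (1972), 241--279.

\bibitem{ESS} L.~Escauriaza, G.~Seregin and V.~\v Sver\'ak, $L_{3,\infty}$-solutions
of the Navier--Stokes equations and backward uniqueness,
\emph{Russian Math. Surveys} 58 (2003), 211--250.

\bibitem{Guo} M.~Guo, Moving one-component regularity criteria for the 3D
incompressible MHD equations, arXiv:2606.07236.

\bibitem{HX1} C.~He and Z.~Xin, On the regularity of weak solutions to the
magnetohydrodynamic equations, \emph{J. Differential Equations} 213 (2005), 235--254.

\bibitem{HX2} C.~He and Z.~Xin, Partial regularity of suitable weak solutions to the
incompressible magnetohydrodynamic equations, \emph{J. Funct. Anal.} 227 (2005),
113--152.

\bibitem{KN} K.~Kang and D.~D.~Nguyen, Local regularity criteria in terms of one
velocity component for the Navier--Stokes equations, arXiv:2206.02490.

\bibitem{KRZ} I.~Kukavica, W.~Rusin and M.~Ziane, An anisotropic partial regularity
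criterion for the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 19 (2017),
123--133.

\bibitem{LS} O.~A.~Ladyzhenskaya and G.~A.~Seregin, On partial regularity of suitable
weak solutions to the three-dimensional Navier--Stokes equations,
\emph{J. Math. Fluid Mech.} 1 (1999), 356--387.

\bibitem{Lin} F.~Lin, A new proof of the Caffarelli--Kohn--Nirenberg theorem,
\emph{Comm. Pure Appl. Math.} 51 (1998), 241--257.

\bibitem{SS} G.~Seregin and V.~\v Sver\'ak, Navier--Stokes equations with lower bounds
on the pressure, \emph{Arch. Ration. Mech. Anal.} 163 (2002), 65--86.

\bibitem{ST} M.~Sermange and R.~Temam, Some mathematical questions related to the MHD
equations, \emph{Comm. Pure Appl. Math.} 36 (1983), 635--664.

\bibitem{Vya} V.~Vyalov, Partial regularity of solutions to the magnetohydrodynamic
equations, \emph{J. Math. Sci.} 150 (2008), 1771--1786.

\bibitem{WWZ} W.~Wang, D.~Wu and Z.~Zhang, Scaling-invariant Serrin criterion via one
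velocity component for the Navier--Stokes equations, \emph{Ann. Inst. H. Poincar\'e C
Anal. Non Lin\'eaire} 41 (2024), 159--185.

\bibitem{Yam} K.~Yamazaki, Regularity criteria of MHD system involving one velocity and
one current density component, \emph{J. Math. Fluid Mech.} 16 (2014), 551--570.

\bibitem{Zhou} Y.~Zhou, Remarks on regularities for the 3D MHD equations,
\emph{Discrete Contin. Dyn. Syst.} 12 (2005), 881--886.

\end{thebibliography}
\end{document}
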